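\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On manifolds that support partially hyperbolic diffeomorphisms with quasi-isometric center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a nonwandering partially hyperbolic diffeomorphism of a closed manifold $M$ that acts quasi-isometrically on a center foliation of any dimension. We show that $f$ is dynamically coherent and that its center holonomies are globally defined.

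If the unstable bundle is one-dimensional, then either $\pi_1(M)$ has exponential growth or, up to a double cover and an iterate, $f$ permutes its center leaves exactly as an irreducible toral automorphism does. The leading eigenvalue of the automorphism is a Pisot number, in which case $f$ is a skew product over it, or a Salem number. In particular, $\pi_1(M)$ is neither finite nor virtually cyclic.

If $M$ has dimension four, its universal cover is $\R^4$ or $S^2\times\R^2$. If in addition $\pi_1(M)$ has subexponential growth, $M$ is finitely covered by $T^4$, by $S^2\times T^2$, or by the product of a Heisenberg nilmanifold and a circle.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected manifold.

\begin{definition}
A $C^1$ diffeomorphism $f$ of $M$ is \textit{partially hyperbolic} if $Df$ preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for some Riemannian metric,
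\[
\|Df(v^s)\|<1<\|Df(v^u)\| \quad\textrm{and}\quad \|Df(v^s)\|<\|Df(v^c)\|<\|Df(v^u)\|
\]
whenever $v^s$, $v^c$, $v^u$ are unit vectors of the three bundles at the same point.
\end{definition}

A \textit{center foliation} is an $f$-invariant $C^0$ foliation $\F^c$ with $C^1$ leaves tangent to $E^c$. We write $W^s(x)$, $W^c(x)$ and $W^u(x)$ for the stable, center and unstable leaves through $x$, and $W^*_\rho(x)$ for the open ball of radius $\rho$ in the metric of the leaf. The map $f$ is \textit{dynamically coherent} if there are invariant foliations $\F^{cs}$ and $\F^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. It is \textit{nonwandering} if its nonwandering set is $M$, as happens when $f$ is transitive or preserves volume.

\begin{definition}\label{definition:qi}
The map $f$ has \textit{quasi-isometric center} if it has a center foliation and there are constants $r,R>0$ such that
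\[
f^n(W^c_r(x))\subset W^c_R(f^n(x)) \quad\textrm{for all } x\in M \textrm{ and } n\in\Z.
\]
\end{definition}

In dimension three this condition singles out the classical examples. Espitia, Martinchich and Potrie \cite{EMP}, for transitive maps, and Feng \cite{Feng}, for nonwandering maps, proved that up to a finite cover and an iterate $f$ is a skew product or a discretized Anosov flow. Their results extend those of Bonatti and Wilkinson \cite{BW} and of Bonatti and Zhang \cite{BZ}. Definition~\ref{definition:qi} makes sense in every dimension, and Crovisier and Poletti \cite{CP} have studied the ergodic theory of such maps. We are concerned with their topology.

\begin{question}\label{question:main}
Which manifolds of dimension greater than three support partially hyperbolic diffeomorphisms with quasi-isometric center, and what are these diffeomorphisms?
\end{question}

The product of an Anosov diffeomorphism with the identity has quasi-isometric center, so the general question contains the classification of Anosov diffeomorphisms. As in the theorem of Franks and Newhouse \cite{Franks,Newhouse}, we therefore assume that one of the strong bundles is a line. This is automatic in dimension four. Under this assumption the case of a uniformly compact center foliation is understood, by the work of Bohnet \cite{Bohnet} and Gogolev \cite{Gogolev}. Here the center leaves may be noncompact and of any dimension.

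For $3$-manifolds, partial hyperbolicity alone restricts the topology. The results of Brin, Burago and Ivanov \cite{BBI,BI} imply that the universal cover is $\R^3$, and that a manifold whose fundamental group has subexponential growth is finitely covered by a circle bundle over the torus (see Parwani \cite{Parwani}). These results rest on Novikov's theorem on Reeb components, which is special to dimension three. Indeed, Gogolev, Ontaneda and Rodriguez Hertz \cite{GORH} constructed a partially hyperbolic diffeomorphism of a simply connected $6$-manifold. We show that a quasi-isometric center restores the obstructions, and we answer Question~\ref{question:main} for nonwandering maps with $\dim E^u=1$ when $\pi_1(M)$ has subexponential growth.

\subsection{Examples}

Recall that a real algebraic integer $\lambda>1$ is a \textit{Pisot number} if its other conjugates lie in the open unit disc. It is a \textit{Salem number} if they lie in the closed unit disc and at least one lies on the circle. A Salem number has degree at least four, and its only conjugate in the open disc is $\lambda^{-1}$.

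\begin{example}[Skew products]\label{example:skew}
Let $A$ be a hyperbolic automorphism of $T^d$ with a one-dimensional unstable space. Up to sign, its leading eigenvalue is a Pisot number. A partially hyperbolic bundle map over $A$ whose center leaves are the compact fibers has quasi-isometric center. Volume preserving examples in dimension four include $A\times id$ on $T^2\times T^2$ and on $T^2\times S^2$, and the product of a partially hyperbolic automorphism of a Heisenberg nilmanifold with the identity of the circle.
\end{example}

\begin{example}[Salem automorphisms]
The companion matrix of the minimal polynomial of a Salem number, such as $x^4-x^3-x^2-x+1$, defines a partially hyperbolic automorphism of $T^d$. Its center leaves are dense copies of $\R^{d-2}$, and it maps them to one another by isometries.
\end{example}

\begin{example}[Anosov flows]\label{example:flow}
The time-one map of a transitive Anosov flow with one-dimensional strong unstable bundle has quasi-isometric center, and so do its isometric extensions. Here the fundamental group has exponential growth. In dimension four these flows need not be suspensions \cite{FMP}.
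\end{example}

\subsection{Statement of results}

Let $\gamma$ be a path in a center leaf and let $\alpha$ be a path in an unstable leaf with the same initial point. A \textit{rectangle} spanned by $\gamma$ and $\alpha$ is a continuous map $P:[0,1]^2\to M$ with $P(\cdot,0)=\gamma$ and $P(0,\cdot)=\alpha$, such that each $P(\cdot,v)$ is a center path and each $P(t,\cdot)$ is an unstable path. Rectangles with stable sides are defined in the same way. A dynamically coherent map is \textit{complete} if every such pair, with $\alpha$ stable or unstable, spans a rectangle. This is a path lifting form of the completeness introduced in \cite{BW}.

The first result places no restriction on the dimensions of the bundles.

\begin{theorem}\label{theorem:complete}
A nonwandering partially hyperbolic diffeomorphism with quasi-isometric center is dynamically coherent and complete.
\end{theorem}

Results of this kind were known for uniformly compact center foliations \cite{BB} and for one-dimensional centers \cite{Martinchich,EMP,Feng}.

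\begin{theorem}\label{theorem:transversal}
Let $f$ be dynamically coherent and complete, with $\dim E^u=1$. Then no closed transversal to $\F^{cs}$ is null-homotopic, and the leaves of $\F^{cs}$ are $\pi_1$-injective.
\end{theorem}

In the main theorem we assume that $E^u$ has an orientation preserved by $f$. This can be arranged by passing to a double cover or to $f^2$ (Lemma~\ref{lemma:cover}). The \textit{center leaves} of a toral automorphism $A$ are the cosets of the subspace $E^c_A$ belonging to the eigenvalues of modulus one. They are points if $A$ is hyperbolic.

\begin{theorem}\label{theorem:main}
Let $f$ be a nonwandering partially hyperbolic diffeomorphism of $M$ with quasi-isometric center. Suppose that $E^u$ is one-dimensional and has an invariant orientation. If $\pi_1(M)$ does not have exponential growth, there are an irreducible $A\in \mathrm{GL}(d,\Z)$, with $d\geq 2$, and a continuous map $\pi:M\to T^d$ with the following properties. The center leaves of $f$ are exactly the preimages of the center leaves of $A$, and this bijection conjugates the actions of $f$ and $A$ on their sets of center leaves. For every center leaf $L$ there is an exact sequence
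\[
1\to\pi_1(L)\to\pi_1(M)\to\Z^d\to 1 .
\]
Moreover, one of the following holds.
\begin{enumerate}[\normalfont 1)]
\item The leading eigenvalue of $A$ is a Pisot number, $d=\dim E^s+1$, the map $\pi$ is a fiber bundle whose fibers are the center leaves, and $\pi\circ f=A\circ\pi$.
\item The leading eigenvalue of $A$ is a Salem number, $\dim E^s=1$, and no center leaf is compact.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\pi_1(M)$ is finite or virtually cyclic, $M$ supports no nonwandering partially hyperbolic diffeomorphism with quasi-isometric center and a one-dimensional stable or unstable bundle.
\end{corollary}

In dimension four no assumption on the bundles is needed.

\begin{theorem}\label{theorem:four}
Let $M$ be a closed $4$-manifold that supports a nonwandering partially hyperbolic diffeomorphism with quasi-isometric center.
\begin{enumerate}[\normalfont 1)]
\item The universal cover of $M$ is homeomorphic to $\R^4$ or to $S^2\times\R^2$.
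\item If $\pi_1(M)$ has subexponential growth, a finite cover of $M$ is homeomorphic to $T^4$, to $S^2\times T^2$, or to $N\times S^1$ with $N$ a Heisenberg nilmanifold.
\end{enumerate}
\end{theorem}

All three types in the second part occur, by Example~\ref{example:skew}. We do not classify the maps when $\pi_1(M)$ has exponential growth; see Section~\ref{section:questions}.

Theorem~\ref{theorem:complete} is proved in Section~\ref{section:complete} and Theorem~\ref{theorem:transversal} in Section~\ref{section:transversal}. Section~\ref{section:factor} constructs the map to the torus, and Section~\ref{section:four} treats $4$-manifolds.

\section{Dynamical coherence and completeness}\label{section:complete}

In this section $f$ is nonwandering and has quasi-isometric center. By subdividing center paths we obtain, for each $\rho>0$, a number $R(\rho)$ such that
\begin{equation}\label{equation:qi}
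f^n(W^c_\rho(x))\subset W^c_{R(\rho)}(f^n(x))\quad\textrm{for all } x\in M,\ n\in\Z.
\end{equation}
When $\dim E^c>1$ this does not bound the lengths of the iterates of a center path. They may wind many times inside a ball and accumulate a large holonomy. We avoid the problem at a dense set of points, and then prove estimates that pass to the limit.

\subsection{Generic points}

Call $x$ \textit{generic} if it is recurrent under both $f$ and $f^{-1}$ and its center leaf has no holonomy. The first condition is residual because $f$ is nonwandering, and the second is residual by \cite{EMT}. So the generic points form a dense invariant set.

\begin{lemma}\label{lemma:tube}
Let $x$ be generic and $R>0$. Put $D=W^c_{R+2}(x)$ and let $D_0\subset D$ be the closed ball of radius $R+1$. There are a disc $T$ and an open embedding $D\times T\to M$, equal to the inclusion on $D\times\{0\}$, that sends each slice $D\times\{\tau\}$ into a center leaf and has the following properties.
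\begin{enumerate}[\normalfont 1)]
\item If $y$ is close to $x$ and lies in the slice $\tau(y)$, then $W^c_R(y)\subset D_0\times\{\tau(y)\}$.
\item For some $\eta>0$, a stable or unstable ball of radius $2\eta$ centered in $D_0\times T$ meets each slice at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
A relatively compact part of a leaf without holonomy has a trivially foliated neighborhood (see \cite{HH}). This gives the embedding. If the first property failed, there would be points $y_k\to x$ joined to $\partial D_0\times\{\tau(y_k)\}$, within their slices, by paths of length at most $R$. A limit of these paths would join $x$ to $\partial D_0$ in $D$ with length at most $R$, which is impossible. After shrinking $T$, a small ball of $M$ centered in $D_0\times T$ meets each slice inside a single small center plaque. A local strong leaf meets such a plaque at most once, and this gives the second property.
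\end{proof}

We call this neighborhood the \textit{$R$-tube} at $x$.

\subsection{Dynamical coherence}

For small $\epsilon$, let $D^{cs}(x)$ be the union of the discs $W^s_\epsilon(w)$ over $w\in W^c_\epsilon(x)$. It is a $C^1$ disc tangent to $E^s\oplus E^c$ that depends continuously on $x$ (\cite[Theorem 6.1]{HPS}; see also \cite{BB}). If $y$ is close to $x$, the local unstable leaf of $y$ meets $D^{cs}(x)$ in one point, which depends continuously on $x$ and $y$.

\begin{proposition}\label{proposition:coherent}
The map $f$ is dynamically coherent, and $\F^c$ subfoliates $\F^{cs}$ and $\F^{cu}$.
\end{proposition}

\begin{proof}
Fix $\delta$ much smaller than $\epsilon$. We claim that
\begin{equation}\label{equation:coherent}
x'\in W^s_\delta(x)\quad\Longrightarrow\quad W^c_\delta(x')\subset D^{cs}(x).
\end{equation}
By continuity it suffices to treat generic $x$. Let $y(t)$ be a path in $W^c_\delta(x')$ with $y(0)=x'$. Let $z(t)$ be the point where the local unstable leaf of $y(t)$ meets $D^{cs}(x)$, and write $z(t)\in W^s_\epsilon(w(t))$ with $w(t)\in W^c_\epsilon(x)$. Then $z(0)=y(0)$. Suppose that $z(1)\neq y(1)$.

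Take the $R(\epsilon)$-tube at $x$, and let $n\to\infty$ along a sequence for which $f^n(x)\to x$. Then $f^n(x')\to x$ as well. By (\ref{equation:qi}) and Lemma~\ref{lemma:tube}, the paths $f^n\circ y$ and $f^n\circ w$ lie in slices over $D_0$ that converge to $D_0\times\{0\}$. The distance between $f^n(z(t))$ and $f^n(w(t))$ tends to zero uniformly in $t$. The unstable distance between $f^n(y(t))$ and $f^n(z(t))$ is zero for $t=0$ and tends to infinity for $t=1$, so it equals $\eta$ at some $t_n$. In the limit we obtain two distinct points of $D_0\times\{0\}$ in one unstable ball of radius $2\eta$. This contradicts Lemma~\ref{lemma:tube} and proves (\ref{equation:coherent}).

It follows that if $y\in D^{cs}(x)$ is close to $x$, then $D^{cs}(y)$ and $D^{cs}(x)$ coincide near $y$. In a small chart these discs are graphs over a common ball, and two of the graphs either coincide or are disjoint. They are therefore the plaques of a foliation $\F^{cs}$. It is invariant and is subfoliated by $\F^c$ and by the stable foliation. The same argument for $f^{-1}$ gives $\F^{cu}$.
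\end{proof}

\subsection{Completeness}

Inside a center-unstable leaf the center and unstable foliations have a local product structure, and similarly for center-stable leaves. Subdividing a rectangle into small ones shows that it is determined by the two paths that span it. It also shows that if a pair of paths spans a rectangle, then nearby pairs span nearby rectangles.

\begin{lemma}\label{lemma:generic}
Let $x$ be generic.
\begin{enumerate}[\normalfont 1)]
\item Any center path $\gamma$ and any stable or unstable path $\alpha$ starting at $x$ span a rectangle $P$. The side $P(1,\cdot)$ depends only on $\alpha$ and on the point $\gamma(1)$.
\item No center leaf meets $W^s(x)$ twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is unstable and that $\gamma$ lies in $W^c_\rho(x)$. Take the $R(\rho)$-tube at $x$. Choose $n$ large with $f^{-n}(x)$ close to $x$, and put $\gamma'=f^{-n}\circ\gamma$ and $\alpha'=f^{-n}\circ\alpha$. Then $\alpha'$ lies in a small unstable ball near $x$, and $\gamma'$, whatever its length, lies in one slice over $D_0$.

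The slices through the points of $\alpha'$ lie in a common center-unstable plaque near $x$. Since $D_0$ is connected and is covered by finitely many foliation boxes, chosen independently of $n$, the same is true near every point of $D_0$. So we may define
\[
P'(t,v)=W^u_{2\eta}(\gamma'(t))\cap\big(D\times\{\tau(\alpha'(v))\}\big).
\]
Then $P=f^n\circ P'$ is the required rectangle. The same $n$ works for all paths in $W^c_\rho(x)$, and the formula for $P'(1,\cdot)$ involves only $\alpha'$ and $\gamma'(1)$. The stable case is symmetric.

Now let $z,z'\in W^s(x)$ with $z'\in W^c_\rho(z)$. If $n$ is large and $f^n(x)$ is close to $x$, then $f^n(z)$ and $f^n(z')$ lie in one slice of the $R(\rho)$-tube and in one small stable ball. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:complete}]
It remains to prove completeness, and by symmetry we consider only unstable paths. We first find, for each $\rho$, a number $B(\rho)$ with the following property. If $x$ is generic, $\gamma$ lies in $W^c_1(x)$, and $\alpha$ lies in $W^u_\rho(x)$, then every side $P(t,\cdot)$ of their rectangle lies within unstable distance $B(\rho)$ of $\gamma(t)$.

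There is a $\delta>0$ such that any center path of length at most $R(1)$ and any path in an unstable ball of radius $\delta$ about its initial point span a rectangle whose unstable sides have diameter at most $1$. Choose $m$ so that $f^{-m}$ takes unstable balls of radius $\rho$ into balls of radius $\delta$. By (\ref{equation:qi}), the points $f^{-m}(x)$ and $f^{-m}(\gamma(t))$ are joined by a center path of length at most $R(1)$. Since $f^{-m}(x)$ is generic, Lemma~\ref{lemma:generic} allows us to compute $f^{-m}\circ P(t,\cdot)$ along this path. It thus has diameter at most $1$, and we may take $B(\rho)=\max\|Df\|^m$.

Now let $x$ be any point. It is enough to consider a path $\gamma$ in a small center plaque. Suppose that $\alpha$ lies in $W^u_\rho(x)$ and put $B=B(\rho+1)$. There is a $\beta>0$ such that, at any point $y$, any path in $W^c_\beta(y)$ and any path in $W^u_{B+1}(y)$ starting at $y$ span a rectangle. Indeed, for small $\beta$ a fixed negative iterate of $f$ puts both paths in a local product box.

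Cut $\gamma$ into finitely many pieces of diameter less than $\beta$. If the rectangle has been constructed over $[0,t]$, it is a limit of rectangles based at generic points. So its side at $t$ lies within unstable distance $B$ of $\gamma(t)$, and the rectangle extends over the next piece.
\end{proof}

\begin{lemma}\label{lemma:cover}
The map $f^2$, and any lift of $f$ to a connected double cover, are nonwandering and have quasi-isometric center.
\end{lemma}

\begin{proof}
Recurrent points of $f$ are recurrent for $f^2$. In a double cover, a component of the preimage of a center ball of radius $R$ has diameter at most $4R$ in its leaf, so the center remains quasi-isometric. Let $\iota$ be the covering involution and let $y$ lie over a recurrent point. Then $\omega(y)$ contains $y$ or $\iota(y)$. In the second case $y\in\iota(\omega(y))=\omega(\iota(y))\subset\omega(y)$. So $y$ is recurrent.
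\end{proof}

\section{Closed transversals}\label{section:transversal}

In this section we assume only that $f$ is dynamically coherent and complete. The first lemma is the usual decomposition theorem for complementary foliations (compare \cite{BH}).

\begin{lemma}\label{lemma:product}
Let $\Lambda$ be the center-stable leaf through $x$ and let $\wt L$ be the universal cover of $L=W^c(x)$. There is a covering map $\Phi:\wt L\times W^s(x)\to\Lambda$ that takes the two product foliations to the center and stable foliations. The analogous statement holds for center-unstable leaves.
\end{lemma}

\begin{proof}
Let $\Phi([\gamma],z)$ be the corner $P(1,1)$ of the rectangle spanned by $\gamma$ and a stable path from $x$ to $z$. This corner varies continuously under homotopies of the two paths, and it lies in the countable set $W^c(z)\cap W^s(\gamma(1))$. Since $W^s(x)$ is simply connected, $\Phi$ is well defined. It is a local homeomorphism by the local product structure.

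A center path starting at $\Phi([\gamma],z)$ spans a rectangle with the reverse of $P(1,\cdot)$. The opposite side continues $\gamma$ and so provides a lift of the path. Stable paths lift in the same way. Hence every local product box of $\Lambda$ is evenly covered.
\end{proof}

In particular, every center leaf in $\Lambda$ meets every stable leaf in $\Lambda$.

A \textit{vanishing cycle} of a codimension one foliation is a continuous family of loops $\sigma_t$, $t\in[0,1]$, each contained in a leaf and moving transversely to the foliation, such that $\sigma_t$ is null-homotopic in its leaf for $t>0$ but not for $t=0$. The following part of Novikov's theory holds in every dimension. For $C^0$ foliations see \cite{Solodov} and \cite{HH}.

\begin{theorem}[Novikov \cite{Novikov}]\label{theorem:Novikov}
If a transversely oriented codimension one foliation has a null-homotopic closed transversal, or a leaf that is not $\pi_1$-injective, then it has a vanishing cycle.
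\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:transversal}]
Completeness passes to covers, so we may assume that $\F^{cs}$ is transversely oriented. Suppose that $\sigma_t$ is a vanishing cycle, and let $x=\sigma_0(0)$. By Lemma~\ref{lemma:product}, $\sigma_0$ is homotopic in its leaf to a product $\gamma\alpha$, where $\gamma$ is a center path starting at $x$ and $\alpha$ is a stable path ending at $x$.

For small $t$, let $x_t$ be the point where the center-stable plaque of $\sigma_t(0)$ meets the local unstable leaf of $x$. Let $\gamma_t$ be the side opposite to $\gamma$ in the rectangle spanned by $\gamma$ and the unstable arc from $x$ to $x_t$. Choose stable paths $\alpha_t$ that end at $x_t$ and converge to $\alpha$. The homotopy from $\sigma_0$ to $\gamma\alpha$ lifts to nearby leaves, and $\sigma_t$ is closed. So $\gamma_t(1)$ and $\alpha_t(0)$ lie in one center-stable plaque. Join them by a short center path followed by a short stable path. This shows that $\sigma_t$ is freely homotopic in its leaf to a product $\gamma_t'\alpha_t'$ of a center path and a stable path, where $\gamma_t'$ runs from $x_t$ to a point that tends to $\gamma(1)$.

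For $t>0$ this product lifts to a closed loop in the cover given by Lemma~\ref{lemma:product}. The first path moves only the first coordinate, and the second path moves only the second. So $\gamma_t'$ is closed and null-homotopic in its center leaf. Letting $t\to0$, we find that $\gamma(1)=x$.

We may now take $\alpha$ to be constant. Then $\gamma_t(1)$ lies in the local unstable leaf of $x$ and in the center-stable plaque of $x_t$, so it equals $x_t$ and we may take $\gamma_t'=\gamma_t$. Fix a small $t>0$ and apply Lemma~\ref{lemma:product} to the center-unstable leaf through $x_t$. The loop $\gamma_t$ lifts to a closed loop in $\wt{W^c(x_t)}\times\{x_t\}$. Hence $\gamma$ lifts to the parallel closed loop in $\wt{W^c(x_t)}\times\{x\}$, and $\gamma$ is null-homotopic in its center leaf. So $\sigma_0$ is null-homotopic in its center-stable leaf, a contradiction. Theorem~\ref{theorem:Novikov} now applies.
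\end{proof}

An unstable arc in $\wt M$ with both ends on one center-stable leaf can be completed to a closed transversal. So Theorem~\ref{theorem:transversal} has the following consequence.

\begin{corollary}\label{corollary:once}
If $\dim E^u=1$, an unstable leaf in $\wt M$ meets each center-stable leaf at most once.
\end{corollary}

The next step is Plante's comparison of growth rates.

\begin{corollary}\label{corollary:measure}
If $\dim E^u=1$ and $\pi_1(M)$ does not have exponential growth, then $\F^{cs}$ has a nonzero transverse invariant measure.
\end{corollary}

\begin{proof}
Cover $M$ by finitely many small foliation boxes and lift them to $\wt M$. By Corollary~\ref{corollary:once}, a lifted leaf meets each lifted box in at most one plaque. So the number of plaques that can be reached from a given one in $k$ steps is at most the number of boxes that can be reached in $k$ steps, and this grows subexponentially. A foliation of a closed manifold with a leaf of subexponential growth has a nonzero transverse invariant measure that is finite on compact transversals \cite{Plante,GP}.
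\end{proof}

\section{The toral automorphism}\label{section:factor}

We now prove Theorem~\ref{theorem:main}, and we assume its hypotheses throughout this section. The growth hypothesis is used only to obtain the measure in Corollary~\ref{corollary:measure}.

\subsection{The transverse measure}

\begin{lemma}\label{lemma:saturated}
A nonempty closed invariant set $K$ that is a union of center-stable leaves, or a union of center-unstable leaves, is all of $M$.
\end{lemma}

\begin{proof}
In the first case $U=\bigcup_{x\in K}W^u_\epsilon(x)$ is an open neighborhood of $K$. The backward orbit of a point of $U$ converges to $K$, so every backward recurrent point of $U$ lies in $K$. Such points are dense. Thus $U=K$, and $K$ is open and closed. The second case is symmetric.
\end{proof}

\begin{lemma}\label{lemma:eigen}
There are a number $\lambda>1$ and a transverse invariant measure $\mu$ for $\F^{cs}$, with full support and no atoms, such that $\mu(f(J))=\lambda\mu(J)$ for every unstable arc $J$.
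\end{lemma}

\begin{proof}
Choose a nonnegative, compactly supported continuous function on a finite union of transversals, positive somewhere on every leaf. The transverse invariant measures for which it has integral one form a nonempty compact convex set. Pulling back by $f$ and normalizing is a continuous self-map of this set. By the Schauder--Tychonoff theorem, $f^*\mu=\lambda\mu$ for some $\mu$ and some $\lambda>0$.

The support of $\mu$ is $M$ by Lemma~\ref{lemma:saturated}. By compactness there are constants with $0<c\leq\mu(J)\leq C$ for all unstable arcs $J$ of length one. Since the length of $f^n(J)$ tends to infinity, $\lambda>1$. The iterates of an atom would have unbounded mass, so there are no atoms.
\end{proof}

Integrating $\mu$ gives a continuous function $H:\wt M\to\R$ and a homomorphism $\omega:\pi_1(M)\to\R$ with $H(gx)=H(x)+\omega(g)$. The function $H$ is constant on center-stable leaves and maps each unstable leaf homeomorphically onto $\R$. The group $G=\omega(\pi_1(M))$ is nonzero and finitely generated, and $\lambda G=G$. So $G\cong\Z^d$, and multiplication by $\lambda$ defines an element $A$ of $\mathrm{GL}(d,\Z)$. Since $\lambda>1$, we have $d\geq2$ and $G$ is dense in $\R$.

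Let $\wh M=\wt M/\ker\omega$, a cover with deck group $G$. The function $H$ descends to $\wh M$ and $f$ lifts to a map $\wh f$. After adding a constant to $H$ we have $H\circ\wh f=\lambda H$.

Let $\varphi_t$ be the flow along the unstable leaves of $\wh M$ for which $H\circ\varphi_t=H+t$. It identifies $\wh M$ with $H^{-1}(0)\times\R$. Hence the level sets of $H$ are connected, and they are exactly the center-stable leaves. The flow permutes these leaves and preserves each center-unstable leaf, so it permutes the center leaves. The projection $\wh M\to M$ is injective on each level set. In particular, center leaves project isometrically, and (\ref{equation:qi}) holds for $\wh f$.

\subsection{Product structure}

Fix a point $x_0\in\wh M$ over a generic point. Let $\Lambda_0$ be its center-stable leaf, and put $L=W^c(x_0)$ and $X=W^s(x_0)$. By Lemmas~\ref{lemma:generic} and \ref{lemma:product}, each center leaf in $\Lambda_0$ meets $X$ exactly once. Flowing to $\Lambda_0$ and then following the center leaf defines a continuous open map
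\[
p:\wh M\to X
\]
whose fibers are the center-unstable leaves. So $G$ and $\wh f$ act on $X$, and the fibers of $(p,H)$ are the center leaves.

\begin{lemma}\label{lemma:gps}
The map $p$ sends every stable leaf of $\wh M$ homeomorphically onto $X$. There is a homeomorphism $\wh M\cong L\times X\times\R$ in which $(p,H)$ is the projection to the last two factors.
\end{lemma}

\begin{proof}
Let $W$ be a stable leaf in a center-stable leaf $\Lambda$. Some $\varphi_t$ takes $\Lambda$ to $\Lambda_0$. By Lemma~\ref{lemma:product} it lifts to a homeomorphism of universal covers $\wt L'\times W\to\wt L\times X$ that preserves the horizontal foliations. The induced homeomorphism $W\to X$ of leaf spaces is $p|_W$.

In particular, every stable leaf in $\Lambda_0$ meets $L$ exactly once. Sending $(y,\xi)\in L\times X$ to the point of $W^s(y)$ at which $p=\xi$ is then a bijective local homeomorphism onto $\Lambda_0$. The flow supplies the last factor.
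\end{proof}

Thus the inclusion of any center leaf in $\wh M$ is a homotopy equivalence. This gives the exact sequence in Theorem~\ref{theorem:main}.

\subsection{The spectrum}

Put $V=G\otimes\R$ and choose a continuous $G$-equivariant map $\Pi:\wh M\to V$. Any such map is a quasi-isometry. The difference $\Pi\circ\wh f-A\circ\Pi$ is $G$-invariant, hence bounded. Write $V=E^s_A\oplus E^c_A\oplus E^u_A$ according to the moduli of the eigenvalues, and let $\Pi^s$, $\Pi^c$, $\Pi^u$ be the components of $\Pi$. As in \cite{Franks}, the uniform limits
\[
H^u=\lim_{n\to\infty}A^{-n}\circ\Pi^u\circ\wh f^{\,n},\qquad
H^s=\lim_{n\to\infty}A^{n}\circ\Pi^s\circ\wh f^{\,-n}
\]
exist, are equivariant, and semiconjugate $\wh f$ to $A$ on $E^u_A$ and $E^s_A$. Two points whose forward orbits stay a bounded distance apart have the same image under $H^u$. By (\ref{equation:qi}), $H^u$ is therefore constant on center-stable leaves. Likewise $H^s$ is constant on center-unstable leaves, so $H^s=h\circ p$ for a continuous map
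\[
h:X\to E^s_A .
\]

\begin{lemma}\label{lemma:spectrum}
The matrix $A$ is irreducible, $\lambda$ is a Pisot or Salem number, and $H^u=He$ for a vector $e$ that spans $E^u_A$.
\end{lemma}

\begin{proof}
We have $H^u=\psi\circ H$ for a continuous map $\psi:\R\to E^u_A$. For $g\in G$, the difference $\psi(t+g)-\psi(t)$ is the unstable component of $g$ and does not depend on $t$. Since $G$ is dense in $\R$, the map $\psi$ is affine. The unstable components of the elements of $G$ span $E^u_A$, so $E^u_A$ is a line. The relation $\psi(\lambda t)=A\psi(t)$ shows that $\psi$ is linear.

So $\lambda$ is a simple eigenvalue of $A$, and it is the only one outside the closed unit disc. Its multiplicity is the dimension of $G\otimes\mathbb{Q}$ over $\mathbb{Q}(\lambda)$. Hence the characteristic polynomial of $A$ is the minimal polynomial of $\lambda$.
\end{proof}

The equivariant map $\wh\pi=H^s+\Pi^c+H^u$ descends to a map $\pi:M\to V/G=T^d$. Modulo $E^c_A$ it semiconjugates $\wh f$ to $A$. The statements about center leaves in Theorem~\ref{theorem:main} will follow once we know that $h$ is a homeomorphism.

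\subsection{The Pisot and Salem cases}

\begin{lemma}\label{lemma:pisot}
If $\lambda$ is a Pisot number, $h$ is a homeomorphism.
\end{lemma}

\begin{proof}
Here $E^c_A=0$, so $\wh\pi$ is a proper semiconjugacy. Its image is closed and is invariant under translation by $G$ and by $E^u_A$. Since $A$ is irreducible, $G+E^u_A$ is dense in $V$. So $\wh\pi$ is onto, and $h$ is onto and proper.

Suppose that $x,y\in X$ and $h(x)=h(y)$. Then $\wh\pi(x)=\wh\pi(y)$, so $\wh f^{\,-n}(x)$ and $\wh f^{\,-n}(y)$ stay a bounded distance apart. Translate these pairs by elements of $G$ and pass to a subsequence, to obtain pairs $(x_n,y_n)$ converging to a pair $(x_\infty,y_\infty)$. By Lemma~\ref{lemma:gps}, there is a stable path from $x_\infty$ to a point at which $p=p(y_\infty)$. Lifting it to nearby leaves, we get stable paths of bounded length from $x_n$ to points at which $p=p(y_n)$. Since $p$ is injective on $W^s(x_n)$, these points are the $y_n$. The stable distance between $\wh f^{\,-n}(x)$ and $\wh f^{\,-n}(y)$ is thus bounded along a subsequence, and $x=y$.
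\end{proof}

\begin{lemma}\label{lemma:salem}
If $\lambda$ is a Salem number, then $\dim E^s=1$ and $h$ is a homeomorphism.
\end{lemma}

\begin{proof}
Now $E^s_A$ is a line on which $A$ acts by $\lambda^{-1}$. We identify it with $\R$. For a suitable norm $A$ is an isometry of $E^c_A$, so
\[
\|\Pi^c\circ\wh f^{\,-n}-A^{-n}\circ\Pi^c\|\leq Cn .
\]

We first show that no fiber of $h$ contains a continuum $K$ with more than one point. Both $H^s$ and $H^u$ would be constant on $K_n=\wh f^{\,-n}(K)$. By the estimate above, $K_n$ would have diameter $O(n)$ in $\wh M$, so it could be covered by $O(n^d)$ balls of any fixed radius. On the other hand, $K_n$ is connected and its diameter in its stable leaf grows exponentially. It therefore contains exponentially many points at mutual stable distance at least one. For large $n$ two of them, $y$ and $z$, are so close in $\wh M$ that $W^s_{1/2}(y)$ meets the center-unstable plaque of $z$. This contradicts the injectivity of $p$ on $W^s(y)$.

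A continuous real function on $\R^k$ with $k\geq2$ always has a fiber that contains a nontrivial continuum. So $X$ is a line.

Since $A$ is irreducible, every nonzero $g\in G$ has a nonzero stable component $g^s$, and $h(g\xi)=h(\xi)+g^s$. Thus $G$ acts freely on $X$, and hence preserves its orientation. Choose $g$ with $g^s>0$, and orient $X$ so that $g\xi>\xi$. Then $h(\xi)\to\pm\infty$ as $\xi\to\pm\infty$. In particular $h$ is onto, and $\wh f$ preserves the orientation of $X$. The set
\[
Y=\{\xi\in X: h(\zeta)\leq h(\xi)\textrm{ for all }\zeta\leq\xi\}
\]
is closed, nonempty, and invariant under $G$ and $\wh f$. By Lemma~\ref{lemma:saturated}, applied to the image of $p^{-1}(Y)$ in $M$, we have $Y=X$. So $h$ is nondecreasing. It is constant on no interval, and is therefore a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemmas~\ref{lemma:spectrum}, \ref{lemma:pisot} and \ref{lemma:salem}, the map $H^s+H^u$ is the composition of $(p,H)$ with a homeomorphism $X\times\R\to E^s_A\oplus E^u_A$. So the center leaves of $\wh M$ are exactly the preimages under $\wh\pi$ of the cosets of $E^c_A$. This correspondence is $G$-equivariant and conjugates $\wh f$ to $A$, so it descends to $M$.

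In the Pisot case, $\wh\pi$ is a trivial bundle by Lemma~\ref{lemma:gps}. Hence $\pi$ is a fiber bundle, and $d=\dim X+1$. In the Salem case, $G$ has rank at least four and acts by translations on the plane $E^s_A\oplus E^u_A$, so this action is not proper. Since $G$ acts properly on $\wh M\cong L\times\R^2$, the leaf $L$ is not compact, and all center leaves are homeomorphic to $L$.
\end{proof}

\section{Four-dimensional manifolds}\label{section:four}

Let $M$ and $f$ be as in Theorem~\ref{theorem:four}. After replacing $f$ by $f^{-1}$ if necessary, $\dim E^u=1$. By Lemma~\ref{lemma:cover} we may assume that $E^u$ has an invariant orientation.

\subsection{The universal cover}

We study the space of center leaves, as one does the orbit space of an Anosov flow (see \cite{Barbot}).

\begin{proof}[Proof of the first part of Theorem~\ref{theorem:four}]
All leaves in this proof lie in $\wt M$. The center-stable leaves are simply connected by Theorem~\ref{theorem:transversal}, so they are the products described in Lemma~\ref{lemma:product}. In particular, center leaves are simply connected, and the space of center leaves in a center-stable leaf is a stable leaf. By Lemma~\ref{lemma:product} and Corollary~\ref{corollary:once}, the space of center leaves in a center-unstable leaf is an unstable leaf, and
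\begin{itemize}
\item[$(*)$] a center-stable leaf and a center-unstable leaf meet in at most one center leaf.
\end{itemize}

Let $Q$ be the space of all center leaves. A small transversal formed by the local stable leaves through an unstable arc meets each center leaf at most once. These transversals are charts for $Q$, and rectangles trivialize $\wt M\to Q$ over them.

To see that $Q$ is Hausdorff, let $x_n\to x$ and $y_n\to y$ with $y_n\in W^c(x_n)$. Fix a large $m$ and let $\Lambda$ be the center-stable leaf of $x_m$. The local unstable leaves of $x$ and $y$ meet $\Lambda$ at points $x'$ and $y'$. Those of $x_n$ and $y_n$ meet it at points that converge in $\Lambda$ to $x'$ and $y'$, and that lie on one center leaf by $(*)$. The space of center leaves in $\Lambda$ is Hausdorff, so $y'\in W^c(x')$. Thus $x$ and $y$ lie in one center-unstable leaf $\Lambda'$. The center-stable leaf of $x_n$ meets $\Lambda'$ at points that converge in $\Lambda'$ to $x$ and $y$, and these also lie on one center leaf by $(*)$. Hence $y\in W^c(x)$.

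So $\wt M$ is a bundle with connected fibers over a manifold $Q$, which is simply connected. The center-stable and center-unstable leaves project to transverse foliations of $Q$ by copies of $\R^{\dim E^s}$ and by lines. If $\dim E^s=1$, then $Q$ is a plane and the fiber is $\R^2$ or $S^2$. If $\dim E^s=2$, the fiber is $\R$, and $Q$ is homeomorphic to $\R^3$ by Palmeira's theorem that a simply connected $3$-manifold foliated by planes is $\R^3$ (\cite{Palmeira}; for the $C^0$ case see \cite[Section 2]{Parwani}). In both cases the bundle is trivial.
\end{proof}

\subsection{Subexponential growth}

\begin{proof}[Proof of the second part of Theorem~\ref{theorem:four}]
Apply Theorem~\ref{theorem:main} and let $L$ be a center leaf. The group $\pi_1(L)$ embeds in $\pi_1(M)$, so it contains no free group of rank two.

Suppose first that $\lambda$ is a Pisot number and $d=3$. Then $M$ is a circle bundle over $T^3$. Its pullback by the doubling map of $T^3$ is orientable, and $f$ lifts to it. The Euler class is preserved up to sign by $A$. The action of $A$ on $H^2(T^3,\R)$ has no eigenvalue of modulus one, so the Euler class vanishes and this cover is $T^4$.

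Suppose next that $\lambda$ is a Pisot number and $d=2$. Then $M$ is a bundle over $T^2$ whose fiber $L$ is a closed surface with $\chi(L)\geq0$. After passing to the orientation cover of $E^c$, the fiber is $S^2$ or $T^2$. A sphere bundle over $T^2$ is finitely covered by $S^2\times T^2$. For a torus bundle, the image of the monodromy $\Z^2\to\mathrm{GL}(2,\Z)$ is virtually cyclic, because $\mathrm{GL}(2,\Z)$ is virtually free. So the kernel of the monodromy is nonzero. It is invariant under the irreducible matrix $A$, and hence has finite index. A finite cover of $M$ is then a principal $T^2$-bundle over $T^2$. In a suitable basis its Euler class is $(k,0)$, so it is the product of a circle and a circle bundle over $T^2$. This is $T^4$ or $N\times S^1$.

Finally, suppose that $\lambda$ is a Salem number. Then $L$ is an open surface, so $\pi_1(L)$ is free, and is therefore trivial or infinite cyclic. By Lemma~\ref{lemma:gps}, $M$ is aspherical. Its fundamental group is an extension of $\Z^d$ by $\pi_1(L)$, so it is polycyclic, and its Hirsch length must be four. Since $d\geq4$, we get $\pi_1(M)=\Z^4$. A closed aspherical $4$-manifold with this fundamental group is homeomorphic to $T^4$ \cite[Section 11.5]{FQ}.
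\end{proof}

\section{Questions}\label{section:questions}

Recurrence entered the proofs only through the density of generic points and through Lemma~\ref{lemma:saturated}.

\begin{question}
Do Theorems~\ref{theorem:complete} and \ref{theorem:main} hold for maps with wandering points?
\end{question}

Our classification applies whenever $\F^{cs}$ has a transverse invariant measure. It says nothing about the remaining case, which includes Example~\ref{example:flow}, beyond Theorems~\ref{theorem:transversal} and \ref{theorem:four} and the exponential growth of $\pi_1(M)$.

\begin{question}
Let $f$ be a transitive partially hyperbolic diffeomorphism of a $4$-manifold with two-dimensional quasi-isometric center. If $\F^{cs}$ has no transverse invariant measure, is the space of center leaves in $\wt M$, with its two foliations, the orbit space of an Anosov flow on a $3$-manifold?
\end{question}

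Theorem~\ref{theorem:transversal} needs completeness, while its three-dimensional counterpart does not.

\begin{question}
Does $S^1\times S^3$ support a dynamically coherent partially hyperbolic diffeomorphism?
\end{question}

\end{document}
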